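# The Steinberg identity for bundles on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of the Andersen–Haboush identity for the moduli stack of $G$-bundles with full flags on any smooth pointed curve. The Frobenius pushforward of the bundle of $(1-q)/2$-densities is a vector bundle on the whole stack, including its unstable part. It comes from a finite-dimensional representation of the group of maps from the punctured curve to $G$, whose weights are bounded independently of $q$.

We deduce bounds for the singularities of generalized theta divisors, and show that these fail without flags. The results fall short of K-semistability of these moduli spaces, which motivated them.

## 1. Introduction

Let $X$ be a smooth, projective, connected curve of genus $g$ over an algebraically closed field $k$, and let $G$ be a simple, simply connected group.

The numerical invariants of moduli of bundles on $X$ are well understood. Witten [19] and Jeffrey–Kirwan [11] determined the intersection pairings for coprime rank and degree, and Jeffrey–Kirwan deduced the Verlinde formula from them. Bu [4] computed Joyce's generalization of these pairings in every rank and degree, and asked about its relation to the Verlinde formula.

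Such formulae give the dimension of a space of generalized theta functions, but not the local behaviour of its elements. For a flag variety in characteristic $p$, a single statement controls both. This is the identity of Andersen [1] and Haboush [7],
$$F_*\,\omega_{G/B}^{(1-q)/2}\simeq \mathrm{St}_q\otimes\mathcal O_{G/B},\tag{1.1}$$
where $q=p^e$, the map $F$ is the $q$-th power Frobenius, and $\mathrm{St}_q$ is the Steinberg module. Moduli stacks of bundles are quotients of affine flag varieties. However, the usual proof of (1.1) uses the irreducibility of $\mathrm{St}_q$, which fails in affine type by Mathieu [14].

In this paper, we prove a version of (1.1) for these stacks. Fix distinct points $x_1,\dots,x_m\in X$, with $m\ge1$, and let $\mathcal B$ be the stack of $G$-bundles with Borel reductions at these points. Its dimension is
$$n=(g-1)\dim G+m\dim G/B,$$
and it is a quotient
$$\mathcal B=[\Gamma\backslash Y],\qquad Y=\mathrm{Fl}\times(G/B)^{m-1},\qquad \Gamma=G(X\setminus x_1),$$
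where $\mathrm{Fl}$ is the affine flag variety. Let $\mathcal L=\omega_{\mathcal B}^{-1/2}$. We assume throughout that

**(A)** some point of $\mathcal B$ has a finite étale automorphism group scheme.

Our main result, Theorem 4.1, states that
$$RF_*\,\mathcal L^{q-1}\simeq Y\times^{\Gamma}V_q\tag{1.2}$$
for a representation $V_q$ of $\Gamma$ of dimension $q^n$, whose weights lie in
$$\Bigl(1-\frac1q\Bigr)(2g-2+m)\cdot\operatorname{conv}(W\rho).\tag{1.3}$$
Here $W$ is the Weyl group, and $\rho$ is half the sum of the positive roots. In particular, the space of theta functions $H^0(\mathcal B,\mathcal L^{q-1})$ is $V_q^{\Gamma}$. No generality or ordinarity is required of the curve.

It follows that a theta function of this level is determined by its restriction to the Frobenius neighbourhood of any one point. In characteristic zero, every effective $\mathbb Q$-divisor equivalent to $-\frac12K_{\mathcal B}$ is therefore log canonical. The flags are essential: for stable bundles of rank $r\geq3$ with fixed determinant of degree $1$, we show that Tian's $\alpha$-invariant is at most $1/(r-1)$ once $g\ge r-1$.

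Frobenius methods were applied to these moduli spaces by Mehta–Ramadas [15] and Sun–Zhou [18]. Bezrukavnikov–Braverman [2] and Bezrukavnikov–Travkin [3] studied differential operators on them in characteristic $p$, by means of the Hitchin fibration. Our argument uses only the $\mathbb P^1$-fibrations of $\mathcal B$, and adapts the classical principle that a bundle on a flag variety is trivial if it is trivial along such fibrations. The application to singularities is modelled on theorems of Kollár [12] for abelian varieties and Hwang [10] for Grassmannians.

We do not prove that these moduli spaces are K-semistable. The trace of Frobenius defines a bilinear form on $V_q^\Gamma$, of the kind that underlies Pande's Frobenius $\alpha$-invariant [16], and one would like to know that it is asymptotically non-degenerate. As $\Gamma$ is not reductive, this does not follow from (1.2), and we leave it open.

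In §2, we recall the facts that we need on moduli stacks and on Frobenius. In §3, we study bundles that are trivial along the $\mathbb P^1$-fibrations. In §4, we prove the main result, and §5 contains the applications.

## 2. Background material

### 2.1. Moduli stacks of bundles

Fix $T\subset B\subset G$, where the roots of $B$ are the positive roots, and let $\ell$ be the rank of $G$. We use the following standard facts; see Laszlo–Sorger [13], Faltings [6] and Heinloth [9].

(i) The stack $\mathcal B$ is smooth and irreducible. It is covered by open substacks $[U/H]$, where $U$ is a smooth variety and $H$ is a general linear group.

(ii) There is a torsor $u\colon Y\to\mathcal B$ under the ind-group $\Gamma$, which is surjective on $k$-points.

(iii) The ind-scheme $\mathrm{Fl}$ is the union of its reduced Schubert varieties. These are normal, and have Bott–Samelson resolutions.

(iv) For $1\le j\le m$ and $0\le i\le\ell$, enlarging the Iwahori subgroup at $x_j$ to the $i$-th minimal parahoric subgroup gives a morphism
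$$\pi_{j,i}\colon\mathcal B\longrightarrow\mathcal B_{j,i},$$
which is representable, smooth and proper, with fibres $\mathbb P^1$. We call its fibres over $k$-points the *Hecke lines* of type $(j,i)$.

(v) A line bundle on $\mathcal B$ is determined by its degrees on the Hecke lines. There is a line bundle $\mathcal L$ of degree $1$ on all of them, whose level is the dual Coxeter number.

By (iv), the canonical bundle has degree $-2$ on every Hecke line, so that
$$\omega_{\mathcal B}\simeq\mathcal L^{-2}.\tag{2.1}$$

**Lemma 2.1.** *Any two $k$-points of $\mathcal B$ are joined by a chain of Hecke lines.*

*Proof.* Lift the two points to $Y$. By the Bruhat decomposition, the lifts are joined by a chain of fibres of the standard $\mathbb P^1$-fibrations of the factors of $Y$. The map $u$ takes each such fibre to a Hecke line. ∎

### 2.2. The Frobenius morphism

Suppose that $k$ has characteristic $p>0$. Let $q=p^e$, and write $F$ for the absolute $q$-th power Frobenius of a stack. It is not representable in general, and can have non-zero higher direct images.

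Let $[U/H]$ be a chart as above, and let $H_e\subset H$ be the $e$-th Frobenius kernel. The base change of $F$ along $U\to[U/H]$ is the map $[U/H_e]\to U$ induced by the Frobenius of $U$. Thus, for a vector bundle $\mathcal F$, the pullback of $RF_*\mathcal F$ to $U$ is computed by the Hochschild complex
$$C^i=F_*\bigl(\mathcal F|_U\otimes k[H_e]^{\otimes i}\bigr),\qquad i\ge0.\tag{2.2}$$
Its terms are vector bundles, as $U$ is smooth. In particular, every $R^iF_*\mathcal F$ is coherent.

For a closed point $z\in U$, let $\mathfrak m_z^{[q]}$ be the ideal generated by the $q$-th powers of the elements of its maximal ideal.

**Lemma 2.2.** *Suppose that $RF_*\mathcal F$ is a vector bundle in degree $0$. Then its fibre at $z$ is*
$$\bigl(\mathcal F|_U\otimes\mathcal O_U/\mathfrak m_z^{[q]}\bigr)^{H_e}.$$

*Proof.* The residue field at $z$ has a finite free resolution, and the terms of $C^\bullet$ are flat. So the termwise fibre of $C^\bullet$ computes its derived fibre. The termwise fibre is the Hochschild complex of $\mathcal F|_U\otimes\mathcal O_U/\mathfrak m_z^{[q]}$, and we take its cohomology in degree $0$. ∎

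By (A), the largest Deligne–Mumford open substack $\mathcal B^\circ\subset\mathcal B$ is non-empty. Frobenius commutes with étale base change, so over $\mathcal B^\circ$ it is representable, finite and flat of degree $q^n$.

## 3. Hecke-flat bundles

In this section, $k$ has any characteristic.

**Definition 3.1.** A vector bundle on $\mathcal B$ is *Hecke-flat* if its pullback to every Hecke line is trivial.

For example, let $y\in X$ be an unmarked point. Applying a representation of $G$ to the fibre at $y$ of the universal bundle gives a Hecke-flat bundle, since that fibre does not change along a Hecke line.

**Lemma 3.2.** *Let $\mathcal F$ be a coherent sheaf on $\mathcal B$. Suppose that for every $(j,i)$, it is the pullback of a quasi-coherent sheaf on $\mathcal B_{j,i}$. Then $\mathcal F$ is a Hecke-flat vector bundle.*

*Proof.* A Hecke line maps to a single point of the corresponding stack $\mathcal B_{j,i}$, so the pullback of $\mathcal F$ to it is free. By Lemma 2.1, the fibres of $\mathcal F$ have the same dimension at all $k$-points. As $\mathcal B$ is reduced, $\mathcal F$ is locally free. ∎

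**Proposition 3.3.** *Let $\mathcal W$ be Hecke-flat, and write $V=H^0(Y,u^*\mathcal W)$.*

*(i) The map $V\otimes\mathcal O_Y\to u^*\mathcal W$ is an isomorphism.*

*(ii) The space $V$ is a representation of $\Gamma$, and we have*
$$\mathcal W\simeq Y\times^\Gamma V,\qquad H^0(\mathcal B,\mathcal W)=V^\Gamma.$$

*(iii) A non-zero global section of $\mathcal W$ vanishes nowhere.*

*Proof.* For (i), let $Y'\subset Y$ be the product of a Schubert variety in $\mathrm{Fl}$ with $(G/B)^{m-1}$. Taking the product of the Bott–Samelson resolutions of the factors gives a proper birational map $b\colon Z_N\to Y'$, together with a tower
$$Z_N\to Z_{N-1}\to\cdots\to Z_0=\operatorname{Spec}k$$
of $\mathbb P^1$-bundles with sections. Using these sections, we regard each $Z_a$ as a subvariety of $Z_N$. The fibres of $Z_a\to Z_{a-1}$ then map to Hecke lines.

The pullback of $\mathcal W$ to $Z_a$ is trivial on these fibres. By cohomology and base change, it is pulled back from a bundle on $Z_{a-1}$. Restricting to the section identifies that bundle with the pullback of $\mathcal W$ to $Z_{a-1}$. By induction on $a$, the bundle $b^*u^*\mathcal W$ is trivial.

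Since $Y'$ is normal, we have $b_*\mathcal O_{Z_N}=\mathcal O_{Y'}$, so $u^*\mathcal W|_{Y'}$ is trivial by the projection formula. Restriction of its global sections along an inclusion between two such varieties $Y'$ is therefore an isomorphism. Passing to the limit proves (i).

For (ii), the bundle $u^*\mathcal W$ is $\Gamma$-equivariant. For any $k$-algebra $R$, its space of sections over $Y\times\operatorname{Spec}R$ is $V\otimes R$, by (i). So the group functor $\Gamma$ acts on $V$, and the isomorphism in (i) is equivariant. Both assertions follow by descent along $u$.

For (iii), a non-zero section pulls back to a non-zero constant section of $V\otimes\mathcal O_Y$, and $u$ is surjective on $k$-points. ∎

## 4. The Frobenius pushforward

In this section, $k$ has characteristic $p>0$.

### 4.1. The main result

We regard $T\subset G$ as subgroups of $\Gamma$, consisting of constant maps.

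**Theorem 4.1.** *Let $\mathcal W$ be a Hecke-flat bundle on $\mathcal B$.*

*(i) We have $R^iF_*(\mathcal L^{q-1}\otimes\mathcal W)=0$ for all $i>0$.*

*(ii) The sheaf $F_*(\mathcal L^{q-1}\otimes\mathcal W)$ is a Hecke-flat vector bundle of rank $q^n\operatorname{rank}\mathcal W$.*

*(iii) There is a representation $V_q$ of $\Gamma$, of dimension $q^n$, such that*
$$F_*\mathcal L^{q-1}\simeq Y\times^\Gamma V_q,\qquad H^0(\mathcal B,\mathcal L^{q-1})=V_q^\Gamma.$$

*(iv) The weights of $T$ on $V_q$ lie in the polytope* (1.3).

As usual with the absolute Frobenius, the last identification in (iii) twists the action of $k$ by the $q$-th power map.

*Proof of (i)–(iii).* Write $\mathcal F=\mathcal L^{q-1}\otimes\mathcal W$. Let $\pi\colon\mathcal B\to\mathcal P$ be one of the maps $\pi_{j,i}$, and form the fibre product
$$\mathcal B'=\mathcal B\times_{\mathcal P,F}\mathcal P,$$
with projections $w\colon\mathcal B'\to\mathcal B$ and $\pi'\colon\mathcal B'\to\mathcal P$. The Frobenius of $\mathcal B$ factors as $w\circ f$, where $f\colon\mathcal B\to\mathcal B'$ is the relative Frobenius of $\pi$.

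The map $f$ is representable, finite and flat. So $f_*\mathcal F$ is a vector bundle, whose formation commutes with restriction to the fibres of $\pi'$. On each Hecke line, $\mathcal F$ is a sum of copies of $\mathcal O(q-1)$. Moreover,
$$F_*\mathcal O_{\mathbb P^1}(q-1)\simeq\mathcal O_{\mathbb P^1}^{\oplus q},$$
because its twist by $\mathcal O(-1)$ is $F_*\mathcal O(-1)$, which has no cohomology. Hence $f_*\mathcal F$ is trivial on the fibres of $\pi'$, and
$$f_*\mathcal F\simeq\pi'^*\mathcal N$$
for a vector bundle $\mathcal N$ on $\mathcal P$. Flat base change along $\pi$ now gives
$$R^aF_*\mathcal F\simeq R^aw_*\,\pi'^*\mathcal N\simeq\pi^*R^aF_*\mathcal N\qquad(a\ge0).\tag{4.1}$$

The sheaves $R^aF_*\mathcal F$ are coherent by §2.2, and (4.1) holds for every choice of $\pi$. By Lemma 3.2, they are all Hecke-flat vector bundles. Their ranks can be computed over $\mathcal B^\circ$, where $F$ is finite and flat of degree $q^n$. The rank is therefore $q^n\operatorname{rank}\mathcal W$ for $a=0$, and zero for $a>0$.

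This proves (i) and (ii). Part (iii) follows from Proposition 3.3, on taking $\mathcal W=\mathcal O_{\mathcal B}$ in (ii). ∎

### 4.2. The weights

*Proof of Theorem 4.1 (iv).* Let $b_0\in\mathcal B$ be the trivial bundle with the standard flag at each marked point. It is the image of the base point of $Y$, which is fixed by $T$. Thus $V_q$ is $T$-equivariantly isomorphic to the fibre of $F_*\mathcal L^{q-1}$ at $b_0$.

The automorphism group scheme of $b_0$ is $B$. Its space of first-order deformations is $N=H^1(X,\mathfrak a)$, where
$$0\to\mathfrak a\to\mathfrak g\otimes\mathcal O_X\to\bigoplus_{j=1}^m(\mathfrak g/\mathfrak b)_{x_j}\to0.$$
As $H^0(X,\mathfrak a)=\mathfrak b$, we obtain an isomorphism of $T$-modules
$$N\simeq(\mathfrak g/\mathfrak b)^{\oplus(m-1)}\oplus\mathfrak g^{\oplus g}.\tag{4.2}$$
The fibre of $\omega_{\mathcal B}^{-1}$ at $b_0$ is $\det N\otimes(\det\mathfrak b)^{-1}$, which has weight $-2m\rho$. By (2.1), the fibre of $\mathcal L$ has weight $-m\rho$.

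Choose a chart $[U/H]$ and a point $z\in U$ over $b_0$, so that $T\subset B\subset H$ fixes $z$. Since $T$ is linearly reductive, there is a $T$-stable smooth formal slice $\Sigma\subset U$ through $z$, transverse to the orbit of $z$, with tangent space $N$.

Let $U_e$ and $\Sigma_e$ be the subschemes of $U$ and $\Sigma$ cut out by $\mathfrak m_z^{[q]}$. The action map $H\times\Sigma\to U$ has surjective differential at $(1,z)$, so in suitable formal coordinates it is a projection. Hence
$$H_e\times\Sigma_e\longrightarrow U_e$$
is faithfully flat, and an $H_e$-invariant section on $U_e$ is determined by its restriction to $\Sigma_e$. By Lemma 2.2, we obtain an injection
$$V_q\simeq H^0(U_e,\mathcal L^{q-1})^{H_e}\hookrightarrow H^0(\Sigma_e,\mathcal L^{q-1}).\tag{4.3}$$
The Frobenius of the stack induces the Frobenius on automorphism groups. So (4.3) takes a vector of weight $\mu$ to a vector of weight $q\mu$.

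The ring of functions on $\Sigma_e$ has a basis of monomials in $T$-homogeneous coordinates from $N^\vee$, with all exponents between $0$ and $q-1$. By (4.2), it follows that
$$q\mu=-m(q-1)\rho+\sum_{\alpha>0}c_\alpha\,\alpha,\qquad c_\alpha\le(q-1)(g+m-1).$$
Pairing with a dominant coweight $\xi$ gives
$$q\langle\mu,\xi\rangle\le(q-1)(2g-2+m)\langle\rho,\xi\rangle.\tag{4.4}$$
Finally, the set of weights of $V_q$ is $W$-invariant, since $G$ acts on $V_q$. So (4.4) holds for every $W$-conjugate of $\mu$, and these inequalities define the polytope (1.3). ∎

### 4.3. Results for vector bundles

Take $G=\mathrm{SL}_r$ and $m=1$. For any integer $d$, let $\mathcal M_{(r,d)}$ be the stack of rank $r$ bundles $E$ together with an isomorphism $\det E\simeq\mathcal O_X(dx_1)$. Choosing the member of degree $d$ in the lattice chain at $x_1$ defines a full flag bundle
$$\sigma\colon\mathcal B\longrightarrow\mathcal M_{(r,d)}.$$
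By Kempf's vanishing theorem [1, 7], the complex
$$\mathcal S_q=R\sigma_*\mathcal L^{q-1}$$
is a vector bundle in degree $0$. Its fibres are Steinberg modules.

**Corollary 4.2.** *For every $d$, the complex $RF_*\mathcal S_q$ is a vector bundle on $\mathcal M_{(r,d)}$, and*
$$\sigma^*RF_*\mathcal S_q\simeq Y\times^\Gamma V_q.$$
*In particular, this pullback is independent of $d$.*

*Proof.* By Proposition 3.3, the bundle $F_*\mathcal L^{q-1}$ is trivial on the fibres of $\sigma$, as these lift to $Y$. So it is the pullback of the vector bundle $R\sigma_*F_*\mathcal L^{q-1}$. Since $\sigma\circ F=F\circ\sigma$, Theorem 4.1 (i) identifies the latter with $RF_*\mathcal S_q$. ∎

## 5. Singularities of theta divisors

### 5.1. Bundles with flags

**Theorem 5.1.** *Suppose that $k$ has characteristic $p>0$. For every chart $[U/H]$ of $\mathcal B$ and every closed point $z\in U$, the restriction map*
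$$H^0(\mathcal B,\mathcal L^{q-1})\longrightarrow\mathcal L^{q-1}|_U\otimes\mathcal O_U/\mathfrak m_z^{[q]}$$
*is injective. Moreover, $\dim H^0(\mathcal B,\mathcal L^{q-1})\le q^n$.*

*Proof.* A non-zero section of $\mathcal L^{q-1}$ is a non-zero section of the Hecke-flat bundle $F_*\mathcal L^{q-1}$. It vanishes nowhere, by Proposition 3.3 (iii), and Lemma 2.2 identifies its value at $z$ with the stated restriction. The bound on the dimension follows from Theorem 4.1 (iii). ∎

We use the following comparison, due to Hara–Watanabe [8]; see also [17]. Let $s$ be a function on a smooth variety in characteristic zero, and let $c>0$ be rational. If the reduction of $s$ has $F$-pure threshold at least $c$ at every point, for a Zariski dense set of reductions to positive characteristic, then $c\cdot\operatorname{div}s$ is log canonical.

**Corollary 5.2.** *Let $a\ge1$, and let $s\in H^0(\mathcal B,\mathcal L^a)$ be non-zero.*

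*(i) In characteristic $p$ not dividing $a$, the $F$-pure threshold of $s$ is at least $1/a$ at every point.*

*(ii) In characteristic zero, the pair $(\mathcal B,\frac1a\operatorname{div}s)$ is log canonical.*

*Proof.* For (i), there are arbitrarily large powers $q$ of $p$ with $q\equiv1\pmod a$. For these, Theorem 5.1 gives $s^{(q-1)/a}\notin\mathfrak m_z^{[q]}$. The threshold at $z$ is the limit of
$$\tfrac1q\max\{\,b\mid s^b\notin\mathfrak m_z^{[q]}\,\},$$
so it is at least $1/a$.

For (ii), fix a chart, and spread out the pointed curve over a finitely generated subring of $k$. By bounding the Harder–Narasimhan type, choose an open substack of finite type that contains the chart, and whose complement has codimension at least $2$ in every fibre. After enlarging the ring, $s$ is defined on this open substack and is non-zero in every fibre. We may also assume that $a$ is invertible, and that (A) holds in every fibre.

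The fibres are smooth, so each reduction of $s$ extends to the whole moduli stack. Part (i) applies to it, and the comparison above gives the result. ∎

### 5.2. Bundles without flags

Let $k=\mathbb C$. Let $M$ be the moduli space of stable bundles of rank $r$, with fixed determinant $\Lambda$ of degree $1$. By Drezet–Narasimhan [5], its Picard group is generated by an ample class $\Theta$, with $-K_M=2\Theta$. Moreover, suppose that $P$ is a bundle of rank $r$ with $H^\bullet(E\otimes P)=0$ for some $E\in M$. Then the determinantal divisor
$$\Theta_P=\{E\in M\mid H^1(E\otimes P)\ne0\}$$
belongs to $|\Theta|$.

The analogue of Corollary 5.2 (ii) would say that every member of $|\Theta|$ is log canonical. We show that this is false for $r\ge4$ and $g\geq r-1$.

**Proposition 5.3.** *Suppose that $r\ge3$ and $g\ge r-1$. Then some member of $|\Theta|$ has log canonical threshold at most $2/(r-1)$. In particular, $\alpha(M)\le1/(r-1)$.*

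*Proof.* Fix a line bundle $L$ of degree $g-1$, and a point $y\in X$. We first construct a bundle $P$.

Let $Q$ be a direct sum of $r-1$ line bundles of positive degree, general subject to $\det Q=\Lambda\otimes L$. This is possible since $\deg Q=g\ge r-1$. There are at least two summands, so each of them is general. Therefore
$$H^1(Q\otimes L(-y))=0,\qquad h^0(Q\otimes L)=g.$$

Consider extensions
$$0\to L^{-1}\to E_0\to Q\to0.$$
A point of $X$, together with a covector of $Q\otimes L$ at that point, defines an extension class up to scale. Its connecting map $H^0(Q\otimes L)\to H^1(\mathcal O_X)$ is the product of the evaluation functional with the class of the point in $H^1(\mathcal O_X)$. For $g$ general choices, the functionals form a basis, and so do the classes. The sum of these $g$ extension classes therefore has an invertible connecting map.

For this extension, $H^1(E_0\otimes L)=0$, and $H^0(E_0\otimes L)$ is spanned by a nowhere vanishing section $s$. Hence
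$$H^0(E_0\otimes L(-y))=0,\qquad h^1(E_0\otimes L(-y))=r-1.$$
Multiplication by $s$ gives a map
$$H^1(\mathcal O_X(-y))\longrightarrow H^1(E_0\otimes L(-y)),$$
which is surjective, as its cokernel is $H^1(Q\otimes L(-y))$. Choose $r-1$ classes that map to a basis. They define an extension
$$0\to L(-y)\to P\to L^{\oplus(r-1)}\to0\tag{5.1}$$
with $H^\bullet(E_0\otimes P)=0$. This vanishing forces $E_0$ to be semistable, since a destabilizing subbundle $E'$ would have $\chi(E'\otimes P)>0$. Thus $E_0\in M$, and $\Theta_P\in|\Theta|$.

Next, let
$$Z=\{E\in M\mid H^1(E\otimes L)\ne0\}.$$
We claim that $Z$ is non-empty. Suppose that $E'$ is stable of degree $1$, and that $A$ is a line bundle of degree $0$. Non-split extensions $0\to A\to E''\to E'\to0$ exist by Riemann–Roch. Any such $E''$ is stable: a proper subbundle of positive degree would surject onto $E'$ with zero kernel, and so split the extension.

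Start with a line bundle of degree $1$ contained in $\omega_X\otimes L^{-1}$, and apply this construction $r-1$ times, choosing the last $A$ so that the determinant is $\Lambda$. We obtain $E\in M$ with a non-zero map to $\omega_X\otimes L^{-1}$. By Serre duality, $E\in Z$.

Since $\chi(E\otimes L)=1$, the locus $Z$ is locally defined by the maximal minors of a $b\times(b+1)$ matrix, so its components have codimension at most $2$. For $E\in Z$, the sequence (5.1) gives
$$h^1(E\otimes P)\ge r-1.$$
The determinant defining $\Theta_P$ therefore vanishes to order at least $r-1$ along $Z$. Blowing up the generic point of a component of $Z$ shows that the log canonical threshold of $\Theta_P$ is at most $2/(r-1)$. The last assertion follows, as $2\Theta_P\in|{-K_M}|$. ∎
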